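# Short proofs of the Ibarlucía–Megrelishvili theorems on maximal equivariant compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibarlucía and Megrelishvili proved that the maximal equivariant compactification of a separably categorical metric structure is its space of 1-types, and that of a Urysohn-like space is its Gromov compactification. We give short proofs of both theorems in their original generality. The first comes from one explicit weighted average, valid for every isometric action. The second comes from one translation in $(\mathbb R^k,\|\cdot\|_\infty)$.

## 1. Introduction

### Setting

Let a topological group $G$ act continuously by isometries on a metric space $(X,d)$. Finite products carry the maximum metric and the diagonal action.

The algebra $\mathrm{RUC}_G(X)$ consists of the bounded continuous functions $f\colon X\to\mathbb R$ such that $\sup_x|f(gx)-f(x)|\to0$ as $g\to e$. It is uniformly closed, and its Gelfand space is the *maximal equivariant compactification* $\beta_GX$. To identify $\beta_GX$ is therefore to identify this algebra.

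Groups of isometries carry the topology of pointwise convergence. For such a group, a bounded continuous $f$ lies in $\mathrm{RUC}_G(X)$ exactly when for every $\varepsilon>0$ there are a finite tuple $m\in X^k$ and $\delta>0$ such that

$$
d(gm,m)<\delta\quad\Longrightarrow\quad |f(gx)-f(x)|\le\varepsilon\ \text{ for all }x\in X. \tag{1}
$$

### The theorems

Let $M$ be a metric structure in a countable language, in the sense of [BBHU]. It is *separably categorical* if it is the unique separable model of its theory, up to isomorphism. Its *definable predicates* $M^n\to\mathbb R$ are the uniform limits of formulas without parameters. They are bounded, uniformly continuous and $\mathrm{Aut}(M)$-invariant.

Let $\mathrm{Def}(M)$ be the uniform closure of the functions $\varphi(\cdot,m)$, where $\varphi$ is a definable predicate and $m$ is a finite tuple. Allowing countable tuples, as in [IM], gives the same algebra. Its Gelfand space is the type space $S_1(M)$.

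**Theorem A** [IM, Theorem 4.4]. *Let $M$ be separably categorical and $G=\mathrm{Aut}(M)$. Then $\mathrm{RUC}_G(M)=\mathrm{Def}(M)$. Hence $\beta_GM=S_1(M)$, and this space is metrizable.*

For a metric space $X$ and a tuple $m\in X^k$, put
$$d_m(x,y)=\max_j|d(x,m_j)-d(y,m_j)|.$$
Let $\mathrm{Gro}(X)$ be the algebra of bounded functions that are uniformly continuous for this directed family of pseudometrics. Its Gelfand space is the *Gromov compactification* $\gamma X$. When $d$ is bounded, the Stone–Weierstrass theorem shows that $\mathrm{Gro}(X)$ is the closed unital algebra generated by the functions $d(\cdot,z)$.

The space $X$ is *finitely injective* if, for all finite metric spaces $K\subseteq L$ of diameter at most $\operatorname{diam}X$, every isometric embedding $K\to X$ extends to an isometric embedding $L\to X$. It is *approximately $G$-ultrahomogeneous* if every isometry between finite subsets of $X$ is, on its domain, a pointwise limit of elements of $G$.

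**Theorem B** [IM, Theorem 3.5]. *Let $G\le\mathrm{Iso}(X)$, and suppose that $X$ is finitely injective and approximately $G$-ultrahomogeneous. Then $\mathrm{RUC}_G(X)=\mathrm{Gro}(X)$, that is, $\beta_GX=\gamma X$.*

Here $X$ need not be bounded, complete or separable. The case of the Urysohn sphere answered a question of Pestov [Pe], motivated by Stoyanov's theorem for the Hilbert sphere [St].

### Previous proofs

The simplest proofs I know of are the original ones. The later paper [Me] quotes and applies the results of [IM].

The proof of Theorem A has three stages.

1. Every RUC function $f$ is shown to be uniformly continuous for $d$ [IM, Proposition 4.2]. This is an argument by contradiction with two sequences of types, using compactness of the spaces of orbit closures.
2. One applies Ibarlucía's construction [Ib, Proposition 1.7], which builds on [BT]. For an infinite tuple $a$ enumerating a dense set, the function $(x,ga)\mapsto f(g^{-1}x)$ is shown to be uniformly continuous. It is extended to $M\times\overline{Ga}$, passed to a quotient, and extended again by Tietze's theorem.
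3. The resulting continuous invariant function is definable, by the Ryll-Nardzewski theorem.

The proof of Theorem B introduces two auxiliary properties, uniform weak micro-transitivity and metric achievability. An argument with proximity relations shows that together they imply $\beta_GX=\gamma X$ [IM, Theorem 3.2]. Each property is then verified by constructing a separate finite metric extension.

### What is new

For Theorem A, stages 1 and 2 are replaced by the single formula (2) below. It needs no compactness, completeness, sequences, infinite tuples or extension theorems. Only stage 3 remains, and only in finitely many variables.

In particular, uniform continuity of $f$ is never needed. Formula (2) works for every isometric action, including those with RUC functions that are not uniformly continuous (see [IM, §5] for such actions).

For Theorem B, one translation in $\mathbb R^k$ replaces the two auxiliary properties, the proximity argument and both metric extensions. There are no cases or systems of triangle inequalities to check. The proof also shows that the same $m,\delta,\varepsilon$ witness membership in both algebras.

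The idea of representing RUC functions by invariant functions with parameters comes from [BT] and [Ib]. Partitions of unity built from distance functions and Fréchet's embedding are classical. Amalgamating nearly isometric finite spaces is a standard method for Urysohn spaces; see [Us] and [IM].

Section 4 contains two complements, which the main proofs do not use.

## 2. Proof of Theorem A

**Lemma 1.** *Let a group $G$ act by isometries on metric spaces $X$ and $Y$. Let $f\colon X\to\mathbb R$ be bounded and continuous, and suppose that (1) holds for some $m\in Y$ and $\delta,\varepsilon>0$. Then there is a bounded continuous $G$-invariant function $\varphi\colon X\times Y\to\mathbb R$ such that*
$$|f(x)-\varphi(x,m)|\le2\varepsilon\quad\text{for all }x\in X.$$

*Proof.* Cover the range of $f$ by finitely many intervals $(t_i-\varepsilon,t_i+\varepsilon)$. The sets
$$
O_i=\bigcup_{g\in G}\big\{(x,y):\ d(gy,m)<\delta,\ \ |f(gx)-t_i|<\varepsilon\big\}
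$$
are open and $G$-invariant. Let $w_i$ be the distance to the complement of $O_i$, or the constant $1$ if that complement is empty. Then $w_i$ is continuous, invariant, and positive exactly on $O_i$. Put

$$
\varphi(x,y)=\frac{\sum_i t_i\,w_i(x,y)}{d(y,Gm)+\sum_i w_i(x,y)}. \tag{2}
$$

The denominator never vanishes. Indeed, if $d(y,Gm)=0$, then $d(gy,m)<\delta$ for some $g$, and $|f(gx)-t_i|<\varepsilon$ for some $i$, so $w_i(x,y)>0$. Hence $\varphi$ is continuous, invariant, and bounded by $\max_i|t_i|$.

Since $d(m,Gm)=0$, the number $\varphi(x,m)$ is a convex combination of those $t_i$ for which $(x,m)\in O_i$. For each such $i$ there is $g$ with $d(gm,m)<\delta$ and $|f(gx)-t_i|<\varepsilon$. By (1), $|f(x)-t_i|<2\varepsilon$. The same bound holds for the convex combination. ∎

We use one standard result of model theory, the same one that stage 3 of the original proof uses. It is the metric Ryll-Nardzewski theorem, due to Henson; see [BBHU, §12], and [BT, §2.2] or [BK] for this formulation.

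**Ryll-Nardzewski theorem.** *If $M$ is separably categorical and $n$ is finite, then every continuous $\mathrm{Aut}(M)$-invariant function $M^n\to\mathbb R$ is a definable predicate.*

*Proof of Theorem A.* Let $f\in\mathrm{RUC}_G(M)$ and $\varepsilon>0$. Choose $m\in M^k$ and $\delta$ as in (1), and apply Lemma 1 with $X=M$ and $Y=M^k$. The resulting $\varphi$ is a definable predicate, so $f$ is within $2\varepsilon$ of $\varphi(\cdot,m)\in\mathrm{Def}(M)$. Thus $f\in\mathrm{Def}(M)$.

Conversely, let $\varphi$ be a definable predicate and $m$ a finite tuple. By invariance,
$$|\varphi(gx,m)-\varphi(x,m)|=|\varphi(gx,m)-\varphi(gx,gm)|.$$
By uniform continuity of $\varphi$, this tends to $0$ uniformly in $x$ as $d(gm,m)\to0$. So $\mathrm{Def}(M)\subseteq\mathrm{RUC}_G(M)$.

The two algebras are equal, so $\beta_GM=S_1(M)$. Since the language is countable and $M$ is separable, countably many formulas with parameters from a countable dense set are dense in $\mathrm{Def}(M)$. This algebra is therefore separable, and its Gelfand space is metrizable. ∎

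## 3. Proof of Theorem B

**Lemma 2.** *Let $X$ be finitely injective, let $x,y\in X$ and $m\in X^k$, and put $F=\{m_1,\dots,m_k\}$. There is an isometric embedding $p\colon F\cup\{x\}\to X$ with $p(x)=y$ that moves each $m_j$ by at most $d_m(x,y)$.*

*Proof.* Consider the Fréchet map
$$\kappa\colon X\to(\mathbb R^k,\|\cdot\|_\infty),\qquad \kappa(z)=\big(d(z,m_1),\dots,d(z,m_k)\big).$$
It is $1$-Lipschitz, and the $j$-th coordinate shows that $\|\kappa(z)-\kappa(m_j)\|_\infty=d(z,m_j)$. So $\kappa$ is isometric on $F\cup\{x\}$ and on $F\cup\{y\}$. The vector $v=\kappa(y)-\kappa(x)$ has norm $d_m(x,y)$. Let
$$K=\kappa(F\cup\{y\}),\qquad K'=\kappa(F\cup\{x\})+v.$$
Give $K\cup K'$ the norm distance truncated at $\operatorname{diam}X$. The truncation changes no distance within $K$ or within $K'$.

By finite injectivity, the inverse of $\kappa|_{F\cup\{y\}}$ extends to an isometric embedding $\Phi\colon K\cup K'\to X$. Put $p(z)=\Phi(\kappa(z)+v)$ for $z\in F\cup\{x\}$. Then $p$ is isometric and $p(x)=\Phi(\kappa(y))=y$. Since $m_j=\Phi(\kappa(m_j))$, we have $d(p(m_j),m_j)\le\|v\|_\infty$. ∎

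*Proof of Theorem B.* Let $f\in\mathrm{RUC}_G(X)$ and $\varepsilon>0$, and choose $m,\delta$ as in (1). Suppose that $d_m(x,y)<\delta$. Take $p$ from Lemma 2, and take $g_n\in G$ converging to $p$ on its domain. Then $g_nx\to y$, and $d(g_nm,m)<\delta$ for large $n$. Hence
$$|f(y)-f(x)|=\lim_n|f(g_nx)-f(x)|\le\varepsilon .$$
So $f\in\mathrm{Gro}(X)$.

Conversely, $d_m\le d$, and
$$d_m(gx,x)=\max_j|d(gx,m_j)-d(gx,gm_j)|\le d(gm,m).$$
So every $f\in\mathrm{Gro}(X)$ is continuous and lies in $\mathrm{RUC}_G(X)$. ∎

The Urysohn sphere $\mathbb U_1$ and the Urysohn space $\mathbb U$ are finitely injective and ultrahomogeneous, so Theorem B applies to both. The algebra $\mathrm{Gro}(\mathbb U_1)$ is generated by countably many distance functions, so $\beta_G\mathbb U_1$ is metrizable. The algebra $\mathrm{Gro}(\mathbb U)$ contains $h(d(\cdot,z))$ for every bounded Lipschitz function $h$ on $[0,\infty)$. It is therefore not separable, and $\beta_G\mathbb U$ is not metrizable. This recovers [IM, Theorems 3.6 and 3.7].

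## 4. Two complements

### The Gurarij sphere

The Gurarij space $\mathfrak G$ is the separable real Banach space with the following property. Let $E\subseteq\mathfrak G$ be a finite-dimensional subspace, $E'\supseteq E$ a finite-dimensional normed extension, and $0<\eta<1$. Then there is a linear map $T\colon E'\to\mathfrak G$ that fixes $E$ pointwise and satisfies
$$(1-\eta)\|w\|\le\|Tw\|\le(1+\eta)\|w\|\qquad(w\in E').$$
Its unit sphere $S$ is a separably categorical structure whose automorphism group $G$ is the linear isometry group [BH].

**Corollary** [IM, Theorem 4.11]. *The compactification $\beta_GS$ is metrizable and differs from $\gamma S$.*

*Proof.* Metrizability follows from Theorem A. Fix $v\in\mathfrak G$ with $\|v\|=2$, and put $f(x)=\|x-v\|$. Then $f\in\mathrm{RUC}_G(S)$, because $|f(gx)-f(x)|\le\|gv-v\|$.

Given $m\in S^k$, let $E$ be the span of $v,m_1,\dots,m_k$. The norms
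$$N_1(u,t)=\max\big(\|u\|,\ |t|+\tfrac12\|u\|\big),\qquad N_2(u,t)=\max\big(|t|,\ \|u\|+\tfrac12|t|\big)$$
on $E\oplus\mathbb R$ extend the norm of $E$, and both give $(0,1)$ norm $1$. Apply the defining property of $\mathfrak G$ with $\eta\to0$, and normalize the images of $(0,1)$. This gives $x_n,y_n\in S$ such that
$$\|x_n-u\|\to N_1(-u,1),\qquad \|y_n-u\|\to N_2(-u,1)\qquad(u\in E).$$
For $u=m_j$ both limits are $3/2$. For $u=v$ they are $2$ and $5/2$. Thus $d_m(x_n,y_n)\to0$ while $f(y_n)-f(x_n)\to1/2$. Since $m$ was arbitrary, $f\notin\mathrm{Gro}(S)$. ∎

The idea of comparing two radial extensions comes from [IM, Example 4.10]. We use a different pair because the function $u\mapsto\max(\|u\|,1-\|u\|)$ chosen in the arXiv version is not convex.

### A metrizability criterion

Question 1.3(b) of [IM] asks when $\beta_GX$ is metrizable. Lemma 1 answers this for isometric actions of metrizable groups on complete spaces, without any model theory.

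Let a metrizable group $G$ act continuously by isometries on a complete metric space $X$. Let $L$ be the completion of $G$ for a compatible left-invariant metric. Let $Q$ be the space of orbit closures $[z]=\overline{Gz}$ in $X\times L$, with the metric $d([z],[z'])=\inf_g d(gz,z')$. This space is complete, since every Cauchy sequence in $Q$ has a subsequence that lifts to a Cauchy sequence in $X\times L$.

**Proposition.** *The space $\beta_GX$ is metrizable if and only if $Q$ is compact. In that case the map $j\colon X\to Q$, $j(x)=[x,e]$, is the maximal equivariant compactification.*

*Proof.* The map $j$ is continuous. It has dense image because $[x,g]=j(g^{-1}x)$ for $g\in G$, and it satisfies $d(j(gx),j(x))\le d(g,e)$. So $h\mapsto h\circ j$ embeds the algebra of bounded uniformly continuous functions on $Q$ isometrically into $\mathrm{RUC}_G(X)$.

Suppose that $Q$ is compact. Continuous invariant functions on $X\times L$ descend to continuous functions on $Q$. Lemma 1, with $Y=L$ and $m=e$, therefore shows that the image of $C(Q)$ is dense in $\mathrm{RUC}_G(X)$. The image is also closed, so $\beta_GX=Q$.

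Suppose that $Q$ is not compact. Being complete, it contains an infinite $r$-separated set $A$ for some $r>0$. The functions $\min(r,d(\cdot,B))$, for nonempty $B\subseteq A$, form an uncountable $r$-separated family. So $\mathrm{RUC}_G(X)$ is not separable, and $\beta_GX$ is not metrizable. ∎

## References

[BBHU] I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, *Model theory for metric structures*, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 315–427.

[BH] I. Ben Yaacov and C. W. Henson, *Generic orbits and type isolation in the Gurarij space*, Fund. Math. 237 (2017), 47–82.

[BK] I. Ben Yaacov and A. Kaïchouh, *Reconstruction of separably categorical metric structures*, J. Symb. Log. 81 (2016), 216–224.

[BT] I. Ben Yaacov and T. Tsankov, *Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups*, Trans. Amer. Math. Soc. 368 (2016), 8267–8294.

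[Ib] T. Ibarlucía, *The dynamical hierarchy for Roelcke precompact Polish groups*, Israel J. Math. 215 (2016), 965–1009.

[IM] T. Ibarlucía and M. Megrelishvili, *Maximal equivariant compactification of the Urysohn spaces and other metric structures*, Adv. Math. 380 (2021), 107599. Numbering follows arXiv:2001.07228.

[Me] M. Megrelishvili, *Maximal equivariant compactifications*, Topology Appl. 329 (2023), 108372.

[Pe] V. Pestov, *A topological transformation group without non-trivial equivariant compactifications*, Adv. Math. 311 (2017), 1–17.

[St] L. Stoyanov, *Total minimality of the unitary groups*, Math. Z. 187 (1984), 273–283.

[Us] V. V. Uspenskij, *On subgroups of minimal topological groups*, Topology Appl. 155 (2008), 1580–1606.
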